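\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\real{\mathbb{R}}
\newcommand\nat{\mathbb{N}}
\newcommand\Rp{\real_+}
\newcommand\creal{\overline{\real}_+}
\newcommand\Lform{\mathcal{L}}
\newcommand\Pred{\mathbf{P}}
\newcommand\rast{\circledast}
\newcommand\sub{{\mathrm{sub}}}
\newcommand\super{{\mathrm{super}}}
\newcommand\one{\mathbf{1}}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\eqdef{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand\SV{\mathcal{Q}_v}
\newcommand\HV{\mathcal{H}_v}
\newcommand\PX{\Pred^\rast X}
\newcommand\Psub{\Pred^\rast_\sub X}
\newcommand\Psup{\Pred^\rast_\super X}
\newcommand\QP{\SV^{\perp\perp}\Psub}
\newcommand\HP{\HV^{\perp\perp}\Psup}
\DeclareMathOperator{\nim}{nim}
\DeclareMathOperator{\qus}{qus}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
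\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Previsions, More Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Goubault-Larrecq has shown that the space of all previsions on a
  topological space is homeomorphic to a hyperspace over the sublinear
  previsions and, under some conditions, to a hyperspace over the
  superlinear previsions, and that both hyperspaces come from an
  orthogonality relation.  We give a short, self-contained proof,
  which handles plain, subnormalized and normalized previsions
  together.  A key observation is that the largest prevision bounded
  by $1$ on a convex set is sublinear.  The proof also shows that two
  hypotheses of the second homeomorphism, sobriety and local
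  convex-compactness, can be dropped.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a topological space, and let $\Lform X$ be the cone of lower
semicontinuous maps from $X$ to $\creal \eqdef [0,\infty]$.  The
Scott-continuous, positively homogeneous functionals on $\Lform X$ are
called \emph{previsions}.  The sublinear and the superlinear ones model
probabilistic choice combined with non-determinism \cite{GL07,GL17}.

Arbitrary previsions are the subject of \cite{JP}, where a prevision $P$
is represented by the set $\nim(P)$ of sublinear previsions above it,
or by the set $\qus(P)$ of superlinear previsions below it.  The main
results there say that $\nim$ is a homeomorphism onto a subspace of a
Smyth hyperspace (Theorem~6.14), that $\qus$ is a homeomorphism onto a
subspace of a Hoare hyperspace when $\Lform X$ is a so-called convenient
cone (Theorem~7.21), and that these two subspaces consist of orthogonals
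(Theorem~8.1).  Each result has a plain, a subnormalized and a
normalized version; the last two results assume $X$ compact and
non-empty in the normalized version.

We reprove the three theorems, in all three versions.  Everything will
be read off from two equivalences, where $A \subseteq \Lform X$ is
arbitrary in the first and finite in the second:
\begin{align*}
  \forall F \in \nim(P),\ \exists h \in A,\ F(h) > 1
  &\iff \exists k \in \conv A,\ P(k) > 1, \\
  \exists F \in \qus(P),\ \forall h \in A,\ F(h) > 1
  &\iff \forall k \in \conv A,\ P(k) > 1.
\end{align*}

The first one holds because the supremum of all previsions that are at
most $1$ on a given convex set is sublinear.  A supremum inherits
Scott-continuity and normalization, so there is nothing to repair
afterwards.  This replaces the separate constructions of sublinear
previsions in \cite[Lemmas~6.4, 6.6 and~6.8]{JP}, together with the
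geometry of cast shadows and the use of Zorn's Lemma that normalize them
\cite[Section~4]{JP}.

The second one comes from two explicit formulae, one for a convex
neighborhood of a polytope and one for normalization.  They replace
Keimel's theorem on neighborhoods of convex compact sets
\cite[Proposition~10.6]{Keimel} and Lemma~6 of \cite{GL25}, both of
which are imported in \cite{JP}.  As a result, $\Lform X$ only has to be
a locally convex topological cone.  Beyond elementary analysis, the only
outside result in our proofs of the three theorems is Alexander's
subbase lemma.

The statements and the notation are those of \cite{JP}.  So are the uses
of Alexander's lemma, of Minkowski functionals and of finite
approximations to a simplex, and Lemmas~6.6 and~7.8 there are versions
of the two equivalences for finite $A$.  Pointwise representations of
monotonic homogeneous functionals as envelopes were known earlier in
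other settings, notably for risk measures \cite[Theorem~3.4]{JXZ} and in
game theory \cite{AGH}.  The shift of Lemma~\ref{lem:shift} is the
mirror image of the auxiliary functional in the classical proof of the
Hahn--Banach theorem by minimal sublinear functionals (see
\cite{Simons}).  The formula of Lemma~\ref{lem:hat} adapts the
cash-invariant hull from the theory of risk measures \cite{FK}; in the
subnormalized case, it is the cast shadow of \cite{JP} written as a
functional.

\emph{Outline.}  Sections~\ref{sec:prelim} and~\ref{sec:struct} contain
definitions and routine facts.  The work is done in
Section~\ref{sec:shift}, on shifts, and in Section~\ref{sec:poly}, on
polytopes.  We deduce the first isomorphism in Section~\ref{sec:first},
which does not depend on Section~\ref{sec:poly}, the second one in
Section~\ref{sec:second}, and the description by orthogonals in
Section~\ref{sec:orth}.

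\section{Preliminaries}
\label{sec:prelim}

\subsection{Topology and order.}
Our reference is \cite{GL13}.  Compactness includes no separation axiom.
By Alexander's subbase lemma, a set is compact as soon as each of its
covers by members of a fixed subbase has a finite subcover.  A set is
\emph{saturated} if it is upwards closed in the specialization
preordering, and $\upc A$ is the upward closure of $A$.

We order $\Lform X$ pointwise; its suprema are then pointwise, too.  It
carries the \emph{Scott topology}: a set is open if it is upwards closed
and meets every directed family whose supremum it contains.  A map from
$\Lform X$ to $\Lform X$ or to $\creal$ is continuous for the Scott
topologies, or \emph{Scott-continuous}, if and only if it is monotonic
and preserves directed suprema.  We agree that $0\cdot\infty = 0$.  Real
numbers also stand for constant functions, so that $h - b \in \Lform X$
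whenever $h \in \Lform X$, $b \in \real$ and $b \leq h$.  We write
$\one$ for the constant function $1$.

\subsection{Hyperspaces.}
Given a space $Z$, the \emph{Smyth hyperspace} $\SV Z$ consists of the
non-empty compact saturated subsets of $Z$.  Its topology is generated
by the sets $\Box U \eqdef \{Q \mid Q \subseteq U\}$, with $U$ open in
$Z$.  The \emph{Hoare hyperspace} $\HV Z$ consists of the non-empty
closed subsets of $Z$.  Its topology is generated by the sets
$\Diamond U \eqdef \{C \mid C \cap U \neq \emptyset\}$, with $U$ open in
$Z$.

\subsection{Previsions.}
A \emph{prevision} on $X$ is a Scott-continuous map
$P \colon \Lform X \to \creal$ such that $P(th) = tP(h)$ for all
$t \in \Rp \eqdef [0,\infty[$ and $h \in \Lform X$.  It is
\emph{sublinear} if $P(g+h) \leq P(g)+P(h)$ for all $g, h$, and
\emph{superlinear} if the opposite inequality holds for all $g,h$.  It
is \emph{subnormalized} if $P(h+\one) \leq P(h)+1$ for all $h$, and
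\emph{normalized} if equality holds for all $h$.  By homogeneity, we
then have $P(h+b) \leq P(h)+b$, respectively $P(h+b) = P(h)+b$, for
every $b \in \Rp$.

Throughout the paper, we fix a space $X$ and a symbol $\rast$, which is
nothing, ``$\leq 1$'' or ``$1$''.  Accordingly, $\PX$ is the set of all,
of all subnormalized, or of all normalized previsions on $X$.  Its
topology is generated by the sets
$[h > r] \eqdef \{P \in \PX \mid P(h) > r\}$, where $h \in \Lform X$ and
$r \in \Rp$, and its specialization ordering is the pointwise ordering.
The sets $[h > 1]$ are enough to form a subbase, since
$[h > r] = [h/r > 1]$ for $r > 0$ and $[h > 0] = \bigcup_{r>0} [h > r]$.
The sublinear and the superlinear elements of $\PX$ form subspaces
$\Psub$ and $\Psup$.  The sets $[h \geq r]$ and $[h \leq r]$ are defined
in the obvious way, and a subscript ``$\sub$'' or ``$\super$'' means
that we intersect with the corresponding subspace.

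\subsection{Cones.}
We write $\conv A$ for the convex hull of $A \subseteq \Lform X$, with
$\conv \emptyset = \emptyset$.  Every convex set $U$ satisfies
\begin{equation}
  \label{eq:convex}
  sU + tU \subseteq (s+t)U \qquad (s, t \in \Rp).
\end{equation}
The cone $\Lform X$ is \emph{locally convex} if each of its points has a
base of convex open neighborhoods.  It is a \emph{topological cone} if
addition is continuous for the product topology on
$\Lform X \times \Lform X$.  The \emph{convenient} cones of \cite{JP}
are the locally convex topological cones that are also sober and in
which each point has a base of convex compact neighborhoods.

\section{Basic properties of previsions}
\label{sec:struct}

Replacing $h$ by $h/r$, for $r > 0$, gives the following.

\begin{fact}
  \label{fact:order}
  Two previsions satisfy $P \leq P'$ if and only if $P(h) > 1$ implies
  $P'(h) > 1$ for every $h \in \Lform X$.
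\end{fact}

\begin{lem}
  \label{lem:supmin}
  Let $\mathcal A$ be a non-empty subset of $\PX$.
  \begin{enumerate}
  \item The pointwise supremum $\sup \mathcal A$ is in $\PX$.  It
    belongs to $[h > r]$ if and only if $\mathcal A$ meets $[h > r]$.
  \item If $\mathcal A$ is compact, then the pointwise minimum
    $\min \mathcal A$ exists and is in $\PX$.  It belongs to $[h > r]$
    if and only if $\mathcal A \subseteq [h > r]$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Monotonicity, homogeneity and (sub)normalization pass to non-empty
  suprema and infima.  Suprema commute with each other, whence~(1).

  In~(2), the lower semicontinuous map $F \mapsto F(h)$ attains its
  minimum on $\mathcal A$.  Therefore $(\min \mathcal A)(h) > r$ if and
  only if $\mathcal A \subseteq [h > r]$.  If $h$ is the supremum of a
  directed family ${(h_i)}_{i \in I}$, then $[h > r]$ is the directed
  union of the open sets $[h_i > r]$.  By compactness, it contains
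  $\mathcal A$ only if one of them does.  So $\min \mathcal A$ is
  Scott-continuous.
\end{proof}

The next lemma is standard \cite[Section~7]{Keimel}.

\begin{lem}
  \label{lem:mink}
  Let $U$ be a convex open subset of $\Lform X$ with $0 \notin U$.  The
  Minkowski functional $M^U(h) \eqdef \sup \{r > 0 \mid h \in rU\}$,
  where $\sup \emptyset = 0$, is a superlinear prevision, and
  $M^U(h) > 1$ if and only if $h \in U$.
\end{lem}
\begin{proof}
  Let $r > 0$.  Since $U$ is Scott-open and $h/r$ is the directed
  supremum of the functions $h/s$ with $s > r$, we have $M^U(h) > r$ if
  and only if $h \in rU$.  The sets $rU$ are open, so $M^U$ is
  Scott-continuous.  Homogeneity is clear, with $M^U(0) = 0$ because
  $0 \notin U$.  Finally, $M^U(g+h) \geq M^U(g)+M^U(h)$ follows from
  (\ref{eq:convex}) if both summands are non-zero, and from monotonicity
  otherwise.
\end{proof}

\section{The shift construction}
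\label{sec:shift}

We shift the argument of a prevision, compensate by a scalar, and take
the supremum over all shifts in a given direction.  The result is again
a prevision of the same kind.

\begin{lem}
  \label{lem:shift}
  Let $F \in \PX$, $g \in \Lform X$ and $c \in \Rp$ be such that
  $F(g) \leq c$.  Then
  \[
    F_{g,c}(h) \eqdef \sup_{t \in \Rp} \bigl(F(h+tg) - tc\bigr)
  \]
  defines an element $F_{g,c}$ of $\PX$.
\end{lem}
\begin{proof}
  Taking $t = 0$ shows that $F_{g,c} \geq 0$.  Each map
  $h \mapsto F(h+tg) - tc$ is monotonic and preserves directed suprema,
  hence so does $F_{g,c}$.  We have
  $F_{g,c}(0) = \sup_t t(F(g)-c) = 0$, and substituting $st$ for $t$
  gives $F_{g,c}(sh) = sF_{g,c}(h)$ for $s > 0$.  If $F$ is
  (sub)normalized, we apply that property to each $h+tg$ and find that
  $F_{g,c}$ is, too.
\end{proof}

\begin{prop}
  \label{prop:major}
  Let $K$ be a convex, possibly empty subset of $\Lform X$, and let
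  $P \in \PX$ be at most $1$ on $K$.  There is an $F \in \Psub$ such that
  $F \geq P$ and $F$ is at most $1$ on $K$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:supmin}~(1), there is a largest element $F$ of $\PX$
  that is at most $1$ on $K$, and $F \geq P$.  We show that $F$ is
  sublinear.  Let $F(g) \leq c < \infty$.  If $F_{g,c}$ is at most $1$
  on $K$, then $F_{g,c} \leq F$ by Lemma~\ref{lem:shift} and the choice
  of $F$.  Taking $t=1$ in the definition of $F_{g,c}$, we obtain:
  \begin{equation}
    \label{eq:step}
    \begin{array}{l}
      \text{if } F(k+tg) \leq 1+tc
      \text{ for all } k \in K \text{ and } t \in \Rp, \\[2pt]
      \text{then } F(h+g) \leq F(h)+c \text{ for all } h \in \Lform X.
    \end{array}
  \end{equation}

  We use this twice.  First, let $g \in K$ and $c \eqdef 1$.  The
  premise of (\ref{eq:step}) holds because $k+tg \in (1+t)K$.  Renaming
  $g$ as $k$, we conclude that
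  \begin{equation}
    \label{eq:half}
    F(h+k) \leq F(h)+1 \quad
    \text{for all } h \in \Lform X \text{ and } k \in K.
  \end{equation}
  Second, let $g \in \Lform X$ be such that $c \eqdef F(g)$ is finite.
  The premise of (\ref{eq:step}) is now (\ref{eq:half}) with $h = tg$.
  Therefore $F(h+g) \leq F(h)+F(g)$ for every $h$.  This inequality is
  trivial when $F(g) = \infty$.
\end{proof}

Shifting by constants normalizes superlinear previsions.  Let $B$ be
$\{0\}$ if $\rast$ is nothing, $]-\infty,0]$ if $\rast$ is
``$\leq 1$'', and $\real$ if $\rast$ is ``$1$''.  For a prevision $G$,
let
\[
  \widehat G(h) \eqdef \sup \{G(h-b)+b \mid b \in B,\ b \leq h\}.
\]

\begin{lem}
  \label{lem:hat}
  Assume that $X$ is compact if $\rast$ is ``$1$''.  Let $P \in \PX$,
  and let $G \leq P$ be any superlinear prevision.  Then
  $G \leq \widehat G \leq P$ and $\widehat G \in \Psup$.
\end{lem}
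\begin{proof}
  Taking $b = 0$ gives $G \leq \widehat G$.  Since $P \in \PX$, we have
  $P(h-b)+b \leq P(h)$ for every $b \in B$ with $b \leq h$, so
  $\widehat G \leq P$.  In particular $\widehat G(0) = 0$.

  The map $\widehat G$ is monotonic.  It is homogeneous and superlinear
  because $G$ is, and because $B$ is closed under multiplication by
  positive scalars and under addition.  Next, $\widehat G(h+\one) - 1$
  is given by the same formula as $\widehat G(h)$, with $B-1$ in place
  of $B$.  We have $B-1 \subseteq B$ if $\rast$ is ``$\leq 1$'' and
  $B-1 = B$ if $\rast$ is ``$1$'', which yields (sub)normalization.

  For Scott-continuity, let $h$ be the supremum of a directed family
  ${(h_i)}_{i \in I}$, let $b \in B$ with $b \leq h$, and let
  $\epsilon > 0$.  If $b \leq 0$, we put $b' \eqdef b$.  Otherwise
  $\rast$ is ``$1$''; we put $b' \eqdef b-\epsilon$, and the sets
  $\{x \mid h_i(x) > b'\}$ form a directed open cover of the compact
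  space $X$.  Either way, $b' \in B$ and $b' \leq h_i$ for all large
  enough $h_i$.  As $G$ is Scott-continuous,
  \[
    \sup_{i \in I} \widehat G(h_i) \geq G(h-b')+b'
    \geq G(h-b)+b-\epsilon.
  \]
  Hence $\sup_{i \in I} \widehat G(h_i) \geq \widehat G(h)$.
\end{proof}

\section{Polytopes in $\Lform X$}
\label{sec:poly}

In this section, we fix $h_1, \ldots, h_n \in \Lform X$, with
$n \geq 1$, and an open subset $W$ of $\Lform X$ that contains
$\conv \{h_1, \ldots, h_n\}$.  We order $\Rp^n$ componentwise, and write
$a \cdot c$ for the scalar product and $\Delta_n$ for the simplex
$\{a \in \Rp^n \mid \sum_i a_i = 1\}$.  For $a \in \Rp^n$, let
$k_a \eqdef \sum_i a_i h_i$.

\begin{lem}
  \label{lem:grid}
  There is a finite set $E \subseteq \Rp^n$ such that $k_b \in W$ for
  every $b \in E$, and such that every $a \in \Delta_n$ lies above some
  $b \in E$.
\end{lem}
\begin{proof}
  Let $a \in \Delta_n$.  Since $W$ is Scott-open, it contains
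  $k_{\theta a} = \theta k_a$ for some $\theta \in {]0,1[}$.  The set
  $\{a' \in \Delta_n \mid a' \geq \theta a\}$ is a neighborhood of $a$
  in the Euclidean topology of $\Delta_n$.  Finitely many of these sets
  cover $\Delta_n$, and we let $E$ consist of the corresponding points
  $\theta a$.
\end{proof}

\begin{lem}
  \label{lem:max}
  If $\Lform X$ is a topological cone, then
  $\max \colon \Lform X \times \Lform X \to \Lform X$ is continuous for
  the product topology.
\end{lem}
\begin{proof}
  For each integer $p \geq 1$, the map $f \mapsto f^p$ is an order
  automorphism of $\Lform X$, hence a homeomorphism.  So the power mean
  $m_p(f,g) \eqdef ((f^p+g^p)/2)^{1/p}$ is continuous.  Power means
  increase with $p$, and their supremum is $\max(f,g)$.  Therefore
  $\max^{-1}(V) = \bigcup_p m_p^{-1}(V)$ for every Scott-open set $V$.
\end{proof}

\begin{prop}
  \label{prop:poly}
  If $\Lform X$ is a locally convex topological cone, then there is a
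  convex open set $U \subseteq W$ that contains $h_1, \ldots, h_n$.
\end{prop}
\begin{proof}
  For $c \in \Rp^n$, let $e_c$ be the characteristic function of the
  open set of points $x \in X$ such that $h_i(x) > c_i$ for every $i$
  with $c_i \neq 0$.  Evaluating at each point, we see that
  \[
    h_i \geq c_i e_c
    \qquad\text{and}\qquad
    k_b = \sup_{c \in \Rp^n} (b \cdot c)\, e_c \quad (b \in \Rp^n).
  \]
  Let $E$ be given by Lemma~\ref{lem:grid}.  Since $W$ is Scott-open and
  $E$ is finite, there is a non-empty finite set $C \subseteq \Rp^n$
  such that $\max_{c \in C} (b \cdot c)\, e_c \in W$ for every
  $b \in E$.  By Lemma~\ref{lem:max} and local convexity, the functions
  $e_c$, $c \in C$, have convex open neighborhoods $U_c$ such that
  \begin{equation}
    \label{eq:nbhd}
    \max_{c \in C}\, (b \cdot c)\, u_c \in W
    \quad\text{for all } b \in E
    \text{ and } {(u_c)}_{c \in C} \in \prod_{c \in C} U_c.
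  \end{equation}
  We define
  \[
    U \eqdef \bigcup_{a \in \Delta_n} \bigcap_{c \in C}
    \upc \bigl((a \cdot c)\, U_c\bigr).
  \]
  The set $\upc (tU_c)$ is $tU_c$ if $t > 0$, and is $\Lform X$ if
  $t = 0$, so $U$ is open.  Taking for $a$ the $i$th vertex of
  $\Delta_n$ and using $h_i \geq c_i e_c$, we see that $h_i \in U$.  If
  $g, g' \in U$ are witnessed by $a, a' \in \Delta_n$, and
  $\lambda \in [0,1]$, then by (\ref{eq:convex}),
  $\lambda g + (1-\lambda) g' \in U$ is witnessed by
  $\lambda a + (1-\lambda) a'$.  So $U$ is convex.  Finally, every
  $g \in U$ lies above $\max_{c \in C} (a \cdot c)\, u_c$ for some
  $a \in \Delta_n$ and some functions $u_c \in U_c$.  Choosing
  $b \in E$ below $a$, we obtain $g \in W$ from (\ref{eq:nbhd}).
\end{proof}

\section{The isomorphism $\PX \cong \QP$}
\label{sec:first}

\begin{definition}
  \label{defn:Q}
  The space $\QP$ is the subspace of $\SV \Psub$ whose elements can be
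  written as $\bigcap_{i \in I} [h_i \geq 1]_\sub$ for some family
  ${(h_i)}_{i \in I}$ in $\Lform X$.  For $P \in \PX$, let
  $\nim(P) \eqdef \{F \in \Psub \mid F \geq P\}$.
\end{definition}

\begin{lem}
  \label{lem:cover}
  For every $P \in \PX$ and every $A \subseteq \Lform X$, we have
  $\nim(P) \subseteq \bigcup_{h \in A} [h > 1]$ if and only if
  $P(k) > 1$ for some $k \in \conv A$.
\end{lem}
\begin{proof}
  If some $F \in \nim(P)$ is at most $1$ on $A$, then it is at most $1$
  on $\conv A$ by sublinearity, and hence so is $P$.  Conversely, if $P$
  is at most $1$ on $\conv A$, then Proposition~\ref{prop:major}
  provides such an $F$.
\end{proof}

\begin{thm}[First isomorphism]
  \label{thm:first}
  For every topological space $X$, the maps $\nim$ and $\min$ are
  mutually inverse homeomorphisms between $\PX$ and $\QP$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:supmin}~(2), $\min$ maps $\SV \Psub$ to $\PX$.  It
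  is continuous, since the inverse image of $[h > 1]$ is
  $\Box [h > 1]_\sub$.

  \emph{The map $\nim$ takes its values in $\QP$.}  The set $\nim(P)$ is
  saturated, and it is non-empty by Lemma~\ref{lem:cover} with
  $A = \emptyset$.  If the sets $[h > 1]$, $h \in A$, cover $\nim(P)$,
  then $P(k) > 1$ for some $k \in \conv A$, by the same lemma.  Now
  $k \in \conv A_0$ for some finite $A_0 \subseteq A$, so the sets
  $[h > 1]$, $h \in A_0$, already cover $\nim(P)$.  By Alexander's
  lemma, $\nim(P)$ is compact.  Moreover, $\nim(P)$ is the intersection
  of the sets $[h \geq 1]_\sub$ with $P(h) > 1$.  Indeed, every $F$ in
  that intersection satisfies $F(h/r) \geq 1$ whenever $0 < r < P(h)$,
  hence $F \geq P$; the other inclusion is clear.

  \emph{The two maps are mutually inverse.}  Lemma~\ref{lem:cover} with
  $A = \{h\}$ says that $(\min \nim(P))(h) > 1$ if and only if
  $P(h) > 1$.  So $\min \nim(P) = P$, by Fact~\ref{fact:order}.
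  Conversely, let $\mathcal Q = \bigcap_{i \in I} [h_i \geq 1]_\sub$ be
  in $\QP$.  Clearly $\mathcal Q \subseteq \nim(\min \mathcal Q)$.
  Every $F \in \nim(\min \mathcal Q)$ satisfies
  $F(h_i) \geq (\min \mathcal Q)(h_i) \geq 1$ for all $i$, hence is in
  $\mathcal Q$.

  \emph{The map $\nim$ is continuous.}  Let $\mathcal U$ be open in
  $\Psub$ and contain $\nim(P)$.  By compactness,
  $\nim(P) \subseteq \mathcal V \subseteq \mathcal U$ for some finite
  union $\mathcal V$ of finite intersections of sets $[h > 1]_\sub$.  By
  distributivity, we can write $\mathcal V$ as
  $\bigcap_{j=1}^m \bigcup_{h \in A_j} [h > 1]_\sub$.  Then
  Lemma~\ref{lem:cover} gives
  \[
    \nim^{-1}(\Box \mathcal V)
    = \bigcap_{j=1}^m\ \bigcup_{k \in \conv A_j} [k > 1],
  \]
  an open neighborhood of $P$ included in $\nim^{-1}(\Box \mathcal U)$.
\end{proof}

\section{The isomorphism $\PX \cong \HP$}
\label{sec:second}

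\begin{definition}
  \label{defn:H}
  The space $\HP$ is the subspace of $\HV \Psup$ whose elements can be
  written as $\bigcap_{i \in I} [h_i \leq 1]_\super$ for some family
  ${(h_i)}_{i \in I}$ in $\Lform X$.  For $P \in \PX$, let
  $\qus(P) \eqdef \{F \in \Psup \mid F \leq P\}$.
\end{definition}

\begin{lem}
  \label{lem:meet}
  Assume that $\Lform X$ is a locally convex topological cone, and that
  $X$ is compact if $\rast$ is ``$1$''.  For every $P \in \PX$ and every
  finite $A \subseteq \Lform X$, the set $\qus(P)$ meets
  $\bigcap_{h \in A} [h > 1]$ if and only if $P(k) > 1$ for every
  $k \in \conv A$.
\end{lem}
\begin{proof}
  If some $F \in \qus(P)$ exceeds $1$ on $A$, then it exceeds $1$ on
  $\conv A$ by superlinearity, and hence so does $P$.  Conversely,
  assume that the open set $W \eqdef P^{-1}(]1,\infty])$ contains
  $\conv A$.  There is a convex open set $U$ with
  $A \subseteq U \subseteq W$: we use Proposition~\ref{prop:poly}, or
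  take $U \eqdef \emptyset$ if $A$ is empty.  Since $0 \notin W$,
  Lemma~\ref{lem:mink} and Fact~\ref{fact:order} show that
  $G \eqdef M^U$ is a superlinear prevision below $P$ that exceeds $1$
  on $A$.  By Lemma~\ref{lem:hat}, $\widehat G$ is in $\qus(P)$ and
  exceeds $1$ on $A$.
\end{proof}

\begin{thm}[Second isomorphism]
  \label{thm:second}
  Assume that $\Lform X$ is a locally convex topological cone (for
  instance, a convenient cone), and that $X$ is compact if $\rast$ is
  ``$1$''.  Then $\qus$ and $\sup$ are mutually inverse homeomorphisms
  between $\PX$ and $\HP$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:supmin}~(1), $\sup$ maps $\HV \Psup$ to $\PX$.  It
  is continuous, since the inverse image of $[h > 1]$ is
  $\Diamond [h > 1]_\super$.

  \emph{The map $\qus$ takes its values in $\HP$.}  By
  Fact~\ref{fact:order}, $\qus(P)$ is the intersection of the closed
  sets $[h \leq 1]_\super$ with $P(h) \leq 1$.  It is non-empty by
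  Lemma~\ref{lem:meet} with $A = \emptyset$.

  \emph{The two maps are mutually inverse.}  Lemma~\ref{lem:meet} with
  $A = \{h\}$ says that $(\sup \qus(P))(h) > 1$ if and only if
  $P(h) > 1$, so $\sup \qus(P) = P$.  Conversely, let
  $\mathcal C = \bigcap_{i \in I} [h_i \leq 1]_\super$ be in $\HP$.
  Clearly $\mathcal C \subseteq \qus(\sup \mathcal C)$.  Every
  $F \in \qus(\sup \mathcal C)$ satisfies
  $F(h_i) \leq (\sup \mathcal C)(h_i) \leq 1$ for all $i$, hence is in
  $\mathcal C$.

  \emph{The map $\qus$ is continuous.}  Since $\Diamond$ commutes with
  unions, the sets $\Diamond \bigcap_{h \in A} [h > 1]_\super$, with $A$
  finite, form a subbase of $\HV \Psup$.  By Lemma~\ref{lem:meet}, the
  inverse image of such a set under $\qus$ is
  $\mathcal O \eqdef \bigcap_{k \in \conv A} [k > 1]$.  If $A$ is empty,
  this is the whole space.  Otherwise, let $P \in \mathcal O$, and apply
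  Lemma~\ref{lem:grid} to the elements of $A$ and to
  $W \eqdef P^{-1}(]1,\infty])$.  Then $\bigcap_{b \in E} [k_b > 1]$ is
  an open neighborhood of $P$, and it is included in $\mathcal O$
  because previsions are monotonic.  So $\mathcal O$ is open.
\end{proof}

The remainder of this section is not needed for the three theorems.

\begin{remark}
  \label{rem:retract}
  The sets $\nim(P)$ and $\qus(P)$ are convex, and we have shown that
  $\min$ and $\sup$ are continuous on the whole of $\SV \Psub$ and
  $\HV \Psup$.  Under the respective hypotheses of
  Theorems~\ref{thm:first} and~\ref{thm:second}, $\PX$ is therefore a
  retract of the hyperspaces of convex sets, as in
  \cite[Theorems~6.13 and~7.20]{JP}.
\end{remark}

\begin{remark}
  \label{rem:pointwise}
  The identity $P = \sup \qus(P)$ only uses Lemma~\ref{lem:meet} for
  sets $A$ with at most one element.  Then Proposition~\ref{prop:poly}
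  is not needed, and local convexity of $\Lform X$ suffices, with $X$
  compact if $\rast$ is ``$1$''.

  Remark~7.12 of \cite{JP} also asserts this identity for normalized $P$
  on a non-compact space $X$, when $\Lform X$ is convenient.  For that
  case we rely, as \cite{JP} does, on the following instance of
  \cite[Lemma~6]{GL25}.  \emph{Let $\Lform X$ be convenient, and let $W$
    be an open neighborhood of $h$ that contains $\conv\{b\one, g\}$ for
    all $b > 1$ and $g \in W$.  Then some convex open set
    $U \subseteq W$ contains $h$ and every $b\one$ with $b > 1$.}  If
  $P(h) > 1$, this applies to $W \eqdef P^{-1}(]1,\infty])$, and we
  obtain $M^U(h) > 1$ and $M^U(\one) \geq 1$.  The ``$\leq 1$'' case of
  Lemma~\ref{lem:hat} gives a subnormalized superlinear prevision $F$
  with $M^U \leq F \leq P$.  It is normalized, since
  $F(g+\one) \geq F(g)+F(\one) \geq F(g)+1$ for every $g$.
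\end{remark}

\begin{example}
  \label{ex:baire}
  Our hypothesis on $\Lform X$ is strictly weaker than convenience.  Let
  $X$ be the Baire space $\nat^\nat$.  As on every LCS-complete space,
  the Scott topology of $\Lform X$ is generated by the sets
  $\langle Q, r \rangle \eqdef \{h \mid h > r \text{ on } Q\}$, with $Q$
  compact and $r \in \real$ \cite[Corollary~13.5]{dBGLJL}.  These are
  convex, so $\Lform X$ is locally convex.  If
  $f+g \in \langle Q, r \rangle$, then the compact Hausdorff space $Q$
  is a finite union of compact sets $Q_j$ on which $f > s_j$ and
  $g > r-s_j$, for suitable $s_j \in \real$.  These are open conditions
  on $f$ and on $g$, so addition is continuous.

  However, $\Lform X$ is not locally compact.  Fix $x \in X$, and let
  $\mathcal K \subseteq \{h \mid h(x) > 1/2\}$ be a neighborhood of
  $\one$.  There is a compact set $Q$ such that $\mathcal K$ contains
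  every $h$ that equals $1$ on $Q$.  Since $Q$ has empty interior, there
  is a sequence $y_j \to x$ outside $Q$.  The open sets
  $\{h \mid h(y_j) > 1/2\}$ cover $\mathcal K$.  The first $m$ of them
  all miss the characteristic function of
  $X \setminus \{y_1, \ldots, y_m\}$, which is in $\mathcal K$.  Hence
  $\mathcal K$ is not compact.
\end{example}

\section{Orthogonality relations}
\label{sec:orth}

For $\mathcal A \subseteq \Psup$ and $\mathcal B \subseteq \Psub$, the
orthogonals of \cite{JP} are
\begin{align*}
  \mathcal A^\perp
  &\eqdef \{F^+ \in \Psub \mid \forall F^- \in \mathcal A,\ F^- \leq F^+\}, \\
  {}^\perp \mathcal B
  &\eqdef \{F^- \in \Psup \mid \forall F^+ \in \mathcal B,\ F^- \leq F^+\}.
\end{align*}

\begin{thm}
  \label{thm:orth}
  Assume that $\Lform X$ is a locally convex topological cone, and that
  $X$ is compact and non-empty if $\rast$ is ``$1$''.  Then:
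  \begin{enumerate}
  \item $\nim(\sup \mathcal A) = \mathcal A^\perp$ for every non-empty
    $\mathcal A \subseteq \Psup$;
  \item $\qus(\min \mathcal B) = {}^\perp \mathcal B$ for every
    non-empty compact $\mathcal B \subseteq \Psub$;
  \item the sets $\mathcal A^\perp$, where $\mathcal A$ ranges over all
    subsets of $\Psup$, are exactly the elements of $\QP$;
  \item the sets ${}^\perp \mathcal B$, where $\mathcal B$ ranges over
    all subsets of $\Psub$, are exactly the elements of $\HP$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Items~(1) and~(2) restate the definitions.  The space $\PX$ is
  non-empty: it contains the zero prevision or, if $\rast$ is ``$1$'',
  evaluation at a point of $X$.  By Lemma~\ref{lem:hat},
  $F_0 \eqdef \widehat 0$ is in $\Psup$ and lies below every element of
  $\PX$.

  (3) Adding $F_0$ to $\mathcal A$ does not change $\mathcal A^\perp$,
  so $\mathcal A^\perp \in \QP$ by~(1) and Theorem~\ref{thm:first}.
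  Conversely, every element of $\QP$ is of the form $\nim(P)$, and
  $\nim(P) = \nim(\sup \qus(P)) = \qus(P)^\perp$ by
  Theorem~\ref{thm:second} and~(1).

  (4) The set ${}^\perp \mathcal B$ is the intersection of the sets
  $\qus(F^+)$ with $F^+ \in \mathcal B$, hence an intersection of sets
  of the form $[h \leq 1]_\super$.  It contains $F_0$, so it is in
  $\HP$.  Conversely, every element of $\HP$ is of the form $\qus(P)$,
  and $\qus(P) = \qus(\min \nim(P)) = {}^\perp \nim(P)$ by
  Theorem~\ref{thm:first} and~(2).
\end{proof}

\end{document}
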